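# Pricing a learning user: optimal regret under noise, graded outcomes and foresight, and the sharp constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du et al. [1] study a provider who prices against a user learning from private experience. They prove minimax regret $\Theta(T^{1/3})$ for low serving costs and $\Theta(\sqrt T)$ for higher costs. They assume binary outcomes, error-free purchases and a myopic user, and leave the removal of each assumption open. We remove all three at once, with no logarithmic loss, using a policy that does not know the prior. In the higher-cost market, we improve the regret from $O(\sqrt T)$ to $O(T^{1/3})$ at every type that does not exactly break even. In the original low-cost model with a continuous prior density, we also determine the leading constant of the minimax regret.

## 1. Model and results

### 1.1 Model

A provider sells calls to one user for $T$ periods, at cost $c\in[0,1)$ per call. A call has one of $d\ge2$ utilities $0=y_1<\dots<y_d=1$. Fix $0<\varepsilon<1/d$. The type $\theta$ lies in
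$$\Theta=\{\theta\in\mathbb R^d:\ \theta_i\ge\varepsilon,\ \textstyle\sum_i\theta_i=1\}.$$
The outcomes $Y_1,Y_2,\dots$ of successive calls are i.i.d. with law $\theta$, and only the user sees them. The mean utility $m(\theta)=\sum_i y_i\theta_i$ has range $[m_-,m_+]\subseteq[\varepsilon,1-\varepsilon]$.

The user's prior $F$ has a density $f$ on $\Theta$ that is bounded above and away from zero. Her value after $n$ calls is $v_n=\mathbb E_F[m(\theta)\mid Y_1,\dots,Y_n]$. The *count* $N_t$ is the number of purchases before period $t$, and $V_t=v_{N_t}$.

In period $t$ the provider posts $p_t\in[0,1]$ and the user chooses an *intention* $I_t\in\{0,1\}$. We call $I_t=0$ a *refusal*. Fix $0\le\beta<\alpha\le1$, and let $U_t$ be fresh independent uniform variables on $[0,1]$. The purchase indicator is
$$a_t=I_t\mathbf 1\{U_t\le\alpha\}+(1-I_t)\mathbf 1\{U_t\le\beta\}.$$
The provider sees only $a_t$ and earns $a_t(p_t-c)$.

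The user has a discount factor $\gamma\in[0,\bar\gamma]$, where $\bar\gamma<1$. She knows the policy to which the provider has committed. After every history she maximizes the expectation, under her belief, of $\sum_{k=0}^{T-t}\gamma^k a_{t+k}(V_{t+k}-p_{t+k})$. The *myopic* user has $\gamma=0$ and $I_t=\mathbf 1\{p_t\le V_t\}$.

The benchmark is the best expected profit of a provider who knows $\theta$, sees the outcomes, and faces the myopic user with the same $\alpha,\beta$. The regret $\mathrm{Reg}_T(\theta,\gamma)$ is the benchmark minus the policy's expected profit. Put
$$\mathcal R_T^*=\inf_{\text{policies}}\ \sup_{\theta\in\Theta,\ \gamma\le\bar\gamma}\mathrm{Reg}_T(\theta,\gamma),\qquad \bar c=c+\frac\beta\alpha(1-c),\qquad \Delta=m(\theta)-\bar c.$$
Policies in the infimum may be randomized and may know $F$. We assume $\bar c<m_+$; otherwise posting the price 1 attains the benchmark.

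The *original model* of [1] is the case $d=2$, $\alpha=1$, $\beta=0$, $\bar\gamma=0$. There $\bar c=c$ and $m_-=\varepsilon$.

### 1.2 Previous results

For the original model, Du et al. [1] prove $\mathcal R_T^*=\Theta(T^{1/3})$ if $c\le\varepsilon$, and $\mathcal R_T^*=\Theta(\sqrt T)$ if $\varepsilon<c<1-\varepsilon$. Their policies use $F$ to recover the user's success count exactly. They list multi-valued outcomes, random purchase decisions and forward-looking users as open. For random decisions, they leave open even the conditions for sublinear regret. We know of no later improvement.

Paes Leme et al. [2] study a martingale value with steps at most $\epsilon$, exact feedback and a myopic buyer. They show that the optimal loss per period is $\epsilon^{2/3}$ up to polylogarithmic factors.

### 1.3 New results

Throughout, $C$ and $\kappa$ are positive constants that may change from line to line. They depend only on $d,y,\varepsilon,F,c,\alpha,\beta,\bar\gamma$.

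**Theorem 1.** There is a deterministic policy, depending only on $(T,c,\alpha,\beta)$, that satisfies the following for all $\theta\in\Theta$ and $\gamma\le\bar\gamma$.

1. If $\bar c\le m_-$, then $\mathrm{Reg}_T(\theta,\gamma)\le CT^{1/3}$.
2. In all cases,
$$\mathrm{Reg}_T(\theta,\gamma)\le CT^{1/3}+C\min\Big\{\sqrt T,\ \frac{\log^2(e+T\Delta^2)}{|\Delta|}\Big\}.$$

The worst-case rates are optimal:
$$\mathcal R_T^*=\Theta(T^{1/3})\ \text{ if }\bar c\le m_-,\qquad \mathcal R_T^*=\Theta(\sqrt T)\ \text{ if }m_-<\bar c<m_+.$$

This contains both main theorems of [1]. It also shows that noise moves the phase boundary, from $c=m_-$ to $\bar c=m_-$.

For the second theorem, let $B$ be a standard Brownian motion and define
$$\Gamma=\inf_{M,b}\frac{1+\mathbb E\int_0^\tau(B_t-b(t))\,dt}{\mathbb E\tau},\qquad \tau=\inf\{t:B_t\le b(t)\}\wedge M.$$
The infimum is over $0<M<\infty$ and Lipschitz $b:[0,M]\to\mathbb R$ with $b(0)<0$.

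**Theorem 2.** In the original model, let $c\le\varepsilon$ and let $f$ be continuous. Then
$$\lim_{T\to\infty}\frac{\mathcal R_T^*}{T^{1/3}}=3\Gamma\max_{\varepsilon\le\theta\le1-\varepsilon}\big[\theta(1-\theta)(\theta-c)\big]^{1/3},$$
where $\theta$ is the success probability. Moreover $0.95<\Gamma<1.89$.

In particular, the limit exists and does not depend on the prior.

**Scope.** The lower bounds use the myopic user, so they do not cover a provider who knows that $\gamma>0$. We have no closed form for $\Gamma$, and we do not determine the constant in the $\sqrt T$ regime.

**Credit for ideas.** Indexing outcomes by purchases, threshold queries, and the block and two-type lower-bound schemes come from [1]. Restarting the analysis at each rejection appears in [2]. Delaying feedback to neutralize a discounting buyer follows [3, 4]. Multiscale schedules are common in change detection; see, for example, [5]. The main new device is the probe schedule of Section 3.

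## 2. Preliminaries

Write $m=m(\theta)$ and $x_n=v_n-\bar c$. Let $\mathrm{osc}[k,l]=\max_{k\le i,j\le l}|v_i-v_j|$, and let $\hat\theta_n$ be the empirical law of the first $n$ outcomes.

**Lemma 3.** Uniformly in $\theta$, for $n,\ell\ge1$, $k\ge0$ and $0<z\le1$:

- (a) $|v_{n+1}-v_n|\le C/n$ on every outcome sequence.
- (b) $\|\mathrm{osc}[n,n+\ell]\|_{L^{10}}\le C\sqrt\ell/n$.
- (c) $\mathbb P(\sup_{i\ge n}|v_i-m|\ge z)\le Ce^{-\kappa nz^2}$.
- (d) $\sum_{i\ge k}\mathbb E(|v_i-m|-z)^+\le (C/z)e^{-\kappa kz^2}$.

*Proof.* For real $s\ge1$ and a probability vector $\nu$, consider the law on $\Theta$ with density proportional to $f(u)\exp(s\sum_i\nu_i\log u_i)$. Let $\mu(s,\nu)$ be the mean of $m(u)$ under this law, so $v_n=\mu(n,\hat\theta_n)$. Let $u^*$ maximize $\sum_i\nu_i\log u_i$ on $\Theta$, and put $\Phi(u)=s\sum_i\nu_i\log(u_i^*/u_i)$.

The optimality conditions give a $\lambda$ with $\nu_i/u_i^*\le\lambda$, with equality when $u_i^*>\varepsilon$. Summing $\nu_i\le\lambda u_i^*$ shows $\lambda\ge1$. Put $h=u-u^*$. Since $(-\log)''\ge1$ on $(0,1]$ and $\sum_i h_i=0$,
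$$\Phi(u)/s\ge\sum_i\big[(\lambda-\nu_i/u_i^*)h_i+\nu_ih_i^2/2\big].$$
Both terms in each bracket are nonnegative. If $\nu_i\ge\varepsilon/2$, the second is at least $\varepsilon h_i^2/4$. Otherwise $u_i^*=\varepsilon$, and the first is at least $h_i/2\ge h_i^2/2$. Hence $\Phi(u)\ge\varepsilon s|u-u^*|^2/4$.

By convexity, $\mathrm{vol}\{\Phi\le j\}\le j^{d-1}\mathrm{vol}\{\Phi\le1\}$ for $j\ge1$. Therefore
$$\mathbb E\Phi^2\le C\sum_{j\ge1}j^{d+1}e^{-j}\le C,\qquad \mathbb E|u-u^*|^4\le C/s^2.\tag{1}$$
We have $\partial_{\nu_i}\mu=s\,\mathrm{Cov}(m(u),\log u_i)$ and $\partial_s\mu=-\mathrm{Cov}(m(u),\Phi)/s$. By (1), these are $O(1)$ and $O(s^{-3/2})$. Thus
$$|\mu(s,\nu)-\mu(s',\nu')|\le C|\nu-\nu'|+C|s^{-1/2}-s'^{-1/2}|.\tag{2}$$
For $\nu'\in\Theta$ the maximizer is $\nu'$, so (2) extends to $s'=\infty$ with $\mu(\infty,\nu')=m(\nu')$. Part (a) follows from (2).

For $n\le i<j$, each coordinate of $\hat\theta_j-\hat\theta_i$ is a weighted sum of independent centered indicators. The squared weights sum to $1/i-1/j$. Hoeffding's inequality and (2) give $\|v_j-v_i\|_{10}\le C\sqrt{j-i}/n$. Dyadic chaining then bounds the norm in (b) by
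$$C\sum_{2^q\le\ell}(\ell/2^q)^{1/10}\,2^{q/2}/n\le C\sqrt\ell/n.$$

Let $Z_i$ be a partial sum of i.i.d. centered indicators. The supermartingale $\exp(4zZ_i-2z^2i)$ gives $\mathbb P(\exists i\ge n:Z_i\ge iz)\le e^{-2nz^2}$, and likewise for $-Z_i$. Together with $|v_i-m|\le C|\hat\theta_i-\theta|+C/\sqrt i$, this proves (c). By (c), the sum in (d) is at most $C\int_z^1u^{-2}e^{-\kappa ku^2}du$. ∎

**Lemma 4.** Fix a deterministic policy. Suppose that $p_{t+1},\dots,p_{t+\ell}$ are determined by the purchases before period $t$. Put $\zeta=2\gamma^\ell/(1-\gamma)$.

- (a) If $N_t\ge1$ and $|V_t-p_t|>C/N_t+\zeta$, then $I_t=\mathbf 1\{p_t\le V_t\}$.
- (b) If $p_t=\dots=p_{t+\ell}=0$ and $\zeta<\varepsilon$, then $I_t=1$.

*Proof.* Let $Q^a$ be her optimal discounted utility from the periods after $t$, given $a_t=a$. Intending to buy rather than refusing gains $(\alpha-\beta)(V_t-p_t+Q^1-Q^0)$.

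Let $\psi(z)=\max(\alpha z,\beta z)$, which is 1-Lipschitz. Her conditional expected utility in period $t+k$ is at most $\psi(V_{t+k}-p_{t+k})$, with equality under myopic play. Also $|V_{t+k}-V_t|\le Ck/N_t$. So both $Q^0$ and $Q^1$ lie within $C/N_t+\zeta/2$ of
$$\sum_{1\le k\le\min(\ell,T-t)}\gamma^k\psi(V_t-p_{t+k}).$$
This proves (a). In (b), $\psi(V_{t+k})=\alpha V_{t+k}$, and $V$ is a martingale under her belief whatever she does. So the error $C/N_t$ disappears, and $V_t\ge\varepsilon$ gives the claim. ∎

Call expected profit minus $\beta(1-c)T$ the *excess profit*. Conditioning on $(p_t,I_t)$ shows that it equals
$$\mathbb E\sum_{t\le T}\big[I_ta_t(p_t-\bar c)-(1-I_t)\beta(1-p_t)\big].\tag{3}$$
Let $K_\alpha=\#\{t\le T:U_t\le\alpha\}$, and define $K_\beta$ likewise. Under every policy, the total number of purchases lies in $[K_\beta,K_\alpha]$.

## 3. The policy

Regret is at most $2T$, so we may assume that $T$ exceeds any given constant. Prices outside $[0,1]$ are clipped when posted.

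Let $A=\lceil20/(\alpha-\beta)^2\rceil$. A *probe of level $j$* posts one price for $Aj$ consecutive periods. It raises an *alarm* if the fraction of these periods with a purchase is below $(\alpha+\beta)/2$.

Let $L_0$ be the least power of two with $L_0^{18}\ge T$. Begin with a *trial*: post the price 0 for $L_0^6\le64T^{1/3}$ periods. Then run phases with $L=2^r=L_0,2L_0,4L_0,\dots$ until time $T$. In a phase, set
$$J=3r,\qquad H=L^4,\qquad w=1/H,\qquad \phi_L=L^{-3}\log(e+T/L^6).$$
A phase is divided into *slots* of $L$ periods. Each slot begins with one probe, which fits in its first half because $T$ is large. The phase has three parts.

1. **Search.** Bisect $[0,1]$ for $4r$ slots. In each slot, post the midpoint throughout, starting with a probe of level $J$. Keep the lower half after an alarm, and the upper half otherwise. Let $\hat v$ be the midpoint of the final interval, which has length $w$.

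2. **Retirement test.** If $\hat v+w+\phi_L<\bar c$, post the price 1 forever.

3. **Tracking.** Set the *floor* $b_1=\hat v-2w$. For $s=1,\dots,L^5$, give slot $s$ the level $j=\max\{1,J-\mathrm{ord}_2(s)\}$, where $\mathrm{ord}_2$ is the 2-adic valuation. Run a probe of level $j$ at price $b_s+w/j$, and post $b_s$ for the rest of the slot. Then set
$$b_{s+1}=b_s+w2^{-J}-w\,\mathbf 1\{\text{alarm in slot }s\}.$$

Tracking consists of $L^2$ *epochs*, each with $2^J$ slots, that is, $H$ periods. An epoch contains at most $2^j$ slots of level $j$. Any $2^{J-j+1}$ consecutive slots contain at least one.

The purpose of the schedule is as follows. Detecting at a single noisy price that the value has fallen below it would cost logarithmically many lost sales. Here the value must cross every level before it reaches the floor. Deep probes are frequent and reliable, but they are rarely refused, because a shallow probe usually raises the alarm first.

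## 4. The tracking loss

Define
$$\mathcal L=\sum_{t\le T\text{ before retirement}}\big[I_t(V_t-p_t)^++(1-I_t)\big].$$

Call a scheduled probe *faulty* if the fraction of its periods with $U_t\le\alpha$ is below $(\alpha+\beta)/2$, or the fraction with $U_t\le\beta$ is at least $(\alpha+\beta)/2$. A probe that is not faulty raises an alarm if all its intentions are 0, and raises none if all are 1.

The schedule is deterministic, so faults are independent. By Hoeffding's inequality, a probe of level $j$ is faulty with probability at most $2e^{-10j}\le2^{-12j}$.

Let $\mathcal G$ be the event that both of the following hold:

- In every phase, no probe of level $J$ scheduled to start by time $T$ is faulty.
- In every interval of at least $L_0/2$ periods in $[1,T]$, at least a fraction $\alpha/2$ of the periods have $U_t\le\alpha$.

Since $2^{-12J}=L^{-36}\le T^{-2}$, a union bound gives $\mathbb P(\mathcal G^c)\le2/T$.

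**Proposition 5.** We have $\mathbb E\mathcal L\le CT^{1/3}$. On $\mathcal G$, each phase starts with count at least $n_0:=\lceil\alpha L^6/256\rceil$, and $|\hat v-V^*|\le w$, where $V^*$ is the value at the end of its search.

*Proof.* Steps 1 and 2 are pathwise on $\mathcal G$ and proceed by induction over phases. Lemma 4(b), applied to the first half of the trial, gives the count bound for the first phase. Now fix a phase that starts with count at least $n_0$. All its counts lie in $[n_0,3L^6]$.

**Step 1: responses and the search.** Only purchases in the first half of a slot affect prices, and they do so only after that slot ends. So Lemma 4(a) applies with $\ell=L/2$, with tolerance at most $CL^{-6}$. By Lemma 3(a), the value moves by at most $Crw/L$ over $4r$ slots.

Put $\xi=1/(16J)$. For large $T$, the tolerance and this movement sum to less than $\xi w$. Let $V$ be the value at any time in the phase within $4r$ slots of $t$, and let $p$ be the unclipped price at $t$. Then
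$$p\le V-\xi w\ \Rightarrow\ I_t=1,\qquad p\ge V+\xi w\ \Rightarrow\ I_t=0.\tag{4}$$
Clipping is harmless because values lie in $[\varepsilon,1-\varepsilon]$.

By (4), the lower end of the search interval stays at most $V^*+\xi w$, and the upper end stays at least $V^*-\xi w$. Hence $|\hat v-V^*|\le w$.

Let $V_{(s)}$ be the value at the start of tracking slot $s$, and define the gap $g_s=(V_{(s)}-b_s)/w$. Then $g_1\in[1,3]$, and for $s'\le s$,
$$g_s-g_{s'}=\frac{V_{(s)}-V_{(s')}}w-(s-s')2^{-J}+\#\{\text{alarms in slots }s',\dots,s-1\}.\tag{5}$$

**Step 2: the floor is never refused.** For $7\le j\le J$, the *$j$-window* of $s$ consists of the slots $s'$ with $\max(1,s-2^{J-j+1})\le s'\le s$. Call $s$ *$j$-regular* if this window contains no faulty probe of level $j$, and $|V_{(s)}-V_{(s')}|\le w/(8j)$ throughout it.

*Claim.* If $s$ is $j$-regular and all earlier gaps are nonnegative, then $g_s\ge1/(2j)$.

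Since $2^{1-j}\le1/(8j)$ for $j\ge7$, equation (5) gives, for $s'<s$ in the window,
$$g_s\ge g_{s'}-\frac1{4j}+\mathbf 1\{\text{alarm in slot }s'\}.$$
If the window contains slot 1, the claim follows from $g_1\ge1$. Otherwise choose $s'<s$ of level $j$ in the window. If $s'$ raised an alarm, the claim follows from $g_{s'}\ge0$. If it did not, some intention in its probe was 1, so $g_{s'}>1/j-\xi$ by (4). This also gives the claim.

On $\mathcal G$ every slot is $J$-regular, because the value moves by less than $\xi w$ over two slots. By induction on $s$, every gap is at least $1/(2J)>\xi$. So the floor is never refused.

The second halves of the slots therefore yield at least $\alpha H/4$ purchases in each complete epoch. This has two consequences:

- A complete phase yields at least $\alpha L^6/4=\alpha(2L)^6/256$ purchases, which closes the induction over phases.
- An interval of counts of length at most $2H$ is visited by at most $C$ epochs.

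**Step 3: refusals.** Let $X_j$ be the number of epochs containing a slot that is not $j$-regular. Each faulty probe of level $j$ affects at most two epochs. The expected number of such probes is at most $L^22^{-11j}$.

Put $\ell=2^{1-j}H$. Consider the intervals $[n,n+2\ell]$ with $n\in n_0+\ell\mathbb Z_{\ge0}$ and $n\le3L^6$. There are at most $CL^22^j$ of them. The starting counts of the slots in any $j$-window lie in one of these intervals.

Call an interval *rough* if its oscillation exceeds $w/(8j)$. Since $\sqrt H/n_0\le Cw$, Lemma 3(b) bounds the probability of this by $Cj^{10}2^{-5j}$. On $\mathcal G$, each rough interval affects at most $C$ epochs. Hence
$$\mathbb E[X_j\mathbf 1_{\mathcal G}]\le CL^2j^{10}2^{-4j}.$$

Let slot $s$ have level $i\ge21$, and put $j=\lfloor i/3\rfloor$. If $s$ is $j$-regular, then $1/i\le1/(3j)\le g_s-\xi$, so its probe contains no refusal. Probes of level $i$ occupy at most $Ai2^i$ periods per epoch. So on $\mathcal G$, tracking has at most $CL^2+C\sum_{j=7}^Jj8^jX_j$ refusals. The expectation of this bound on $\mathcal G$ is at most
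$$CL^2\Big(1+\sum_jj^{11}2^{-j}\Big)\le CL^2.$$

**Step 4: underpricing.** Since $Hw=1$, the sum of $(V_t-p_t)^+$ over an epoch is at most $\xi$ plus the largest gap in that epoch.

Let slot $s$ lie in epoch $i$. Let $s'\le s$ be the last slot with $g_{s'}\le3$, and say that it lies in epoch $i-k$. By (4), every alarm strictly between $s'$ and $s$ comes from a faulty probe. Let $Z_l$ be the number of faulty probes in epoch $l$. Since $(s-s')2^{-J}\ge k-1$, equation (5) gives
$$g_s\le5+\Big[\sum_{l=i-k}^iZ_l-\frac k2\Big]+\Big[\frac{V_{(s)}-V_{(s')}}w-\frac k2\Big].\tag{6}$$

The $Z_l$ are independent, and $\mathbb Ee^{Z_l}\le\exp\big((e-1)\sum_{j\ge1}2^{-11j}\big)\le e^{1/4}$. Using $z^+\le e^z$, the positive part of the first bracket, maximized over $k$, has mean at most $\sum_{k\ge0}e^{(k+1)/4-k/2}\le C$.

For $n\in n_0+H\mathbb Z_{\ge0}$, put
$$\Psi_n=\sup_{k\ge0}\Big(w^{-1}\mathrm{osc}[\max(n_0,n-kH),\,n+2H]-k/2\Big)^+.$$
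Lemma 3(b) gives $\mathbb E\Psi_n\le C+C\sum_{k\ge1}(k+2)^5k^{-9}\le C$. If epoch $i$ starts at a count in $[n,n+H)$, the second bracket in (6) is at most $\Psi_n$. On $\mathcal G$, each $n$ is used by at most $C$ epochs, and only the $O(L^2)$ grid points $n\le3L^6$ can occur. So the expected underpricing on $\mathcal G$ is at most $CL^2$.

**Summation.** The search costs at most $4rL\le4L^2$. A phase that starts by time $T$ has $L^6\le64T$, so the sum of $L^2$ over phases is $O(T^{1/3})$. The trial costs $O(T^{1/3})$, and $\mathcal G^c$ contributes at most 2. ∎

## 5. Upper bounds in Theorem 1

Let $K$ be the number of purchases before retirement, and $R$ the number of retired periods.

By (3), the benchmark's excess profit is at most $\mathbb E\sum_{n<K_\alpha}x_n^+$. For our policy, retired periods contribute nonnegative terms to (3). Every other period contributes at least $a_tx_{N_t}$ minus twice its contribution to $\mathcal L$. Therefore
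$$\mathrm{Reg}_T\le\mathbb E\Big[2\mathcal L+\sum_{n<K}x_n^-+\sum_{K\le n<K_\alpha}x_n^+\Big],\qquad K_\alpha-K\le\mathcal L+R.\tag{7}$$
On $\mathcal G$, retiring in a phase implies $V^*<\bar c-\phi_L$, and continuing implies $V^*\ge\bar c-3\phi_L$.

If $\bar c\le m_-$, then $0\le x_n\le1$, and $R=0$ on $\mathcal G$. Part 1 follows from (7) and Proposition 5.

For part 2, suppose first that $|\Delta|\le T^{-1/2}$. By Lemma 3(c), the two sums in (7) have total mean at most $\sum_{n<T}\mathbb E|x_n|\le C\sqrt T$, as required.

Now let $|\Delta|>T^{-1/2}$. Then $\log^2(e+T\Delta^2)/|\Delta|\le C\sqrt T$, so it suffices to prove the logarithmic bound. Put $\Xi=\sum_n(|v_n-m|-|\Delta|)^+$. By Lemma 3(d), $\mathbb E\Xi\le C/|\Delta|$.

*Case $\Delta>0$.* The two sums total at most $\Xi+2\Delta(\mathcal L+R)$. By Lemma 3(c), the probability that $\mathcal G$ holds and the policy retires in phase $L$ is at most
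$$Ce^{-\kappa L^6\Delta^2}e^{-\kappa\log^2(e+T/L^6)}\le C\,\frac{L^6}T\,e^{-\kappa L^6\Delta^2}.$$
The sum over powers of two is at most $C/(T\Delta^2)$. Hence $\Delta\,\mathbb ER\le C/\Delta$.

*Case $\Delta<0$.* The two sums total at most $\Xi+2|\Delta|K$. Let $n^*=36\Delta^{-2}\log^2(e+T\Delta^2)$. If $L^6\ge n^*$, then $3\phi_L\le|\Delta|/2$. So the probability that $\mathcal G$ holds and the policy continues in phase $L$ is at most $Ce^{-\kappa L^6\Delta^2}$. Continuing adds at most $2L^6$ periods before the next test. Hence $\mathbb EK\le C(T^{1/3}+n^*)$.

In both cases, (7) gives part 2. ∎

## 6. Lower bounds in Theorem 1

Take the myopic user, any policy, and large $T$. We use the following notation:

- $K$ is the number of purchases and $D$ is the number of refusals.
- $\mathsf S$ is the set of counts at which an intended purchase is made.
- $\mathsf M=\{0,\dots,K-1\}\setminus\mathsf S$ is the set of counts of mistaken purchases.
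- $W=\sum_tI_ta_t(V_t-p_t)$ is the total underpricing.

By (3), the excess profit is at most $\mathbb E[\sum_{n\in\mathsf S}x_n-W]$. Equality holds if every refused price is 1. Posting $V_t$ in every period has excess profit $\mathbb E\sum_{n<K_\alpha}x_n$. Also
$$K_\alpha-K\le D,\qquad \mathbb E|\mathsf M|=\beta\,\mathbb ED,\qquad \mathbb E(K_\alpha-K)=(\alpha-\beta)\mathbb ED.\tag{8}$$

Let $\mathcal F_n$ be generated by $Y_1,\dots,Y_n$, all the $U_t$, and the policy's random seed. It determines the play up to and including purchase number $n+1$. Cauchy–Schwarz applied to the likelihood ratio gives
$$\mathbb P_\theta(E)^2\le e^{n|\theta-\theta'|^2/\varepsilon}\,\mathbb P_{\theta'}(E)\qquad(E\in\mathcal F_n).\tag{9}$$
Let $\mathbf e=(-1,0,\dots,0,1)$, so that $m(\theta+z\mathbf e)=m(\theta)+z$.

### 6.1 The case $\bar c\le m_-$

For $\Delta>0$, equation (8) and Lemma 3(d) give
$$\mathrm{Reg}_T(\theta,0)\ge\mathbb E\Big[W+\sum_{n<K_\alpha,\ n\notin\mathsf S}x_n\Big]\ge\mathbb EW+\frac{\alpha\Delta}2\,\mathbb ED-\frac C\Delta.\tag{10}$$

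Now draw $\theta\sim F$. Then $v_n$ is an $\mathcal F_n$-martingale. Put $e_n=\mathbb E(v_n-m(\theta))^2$. Comparison with the sample mean gives $e_n\le1/(4n)$.

We also have $e_n\ge\kappa/n$ for large $n$. Indeed, compare the types $\theta$ and $\theta+\mathbf e/\sqrt n$. By (9), under one of them $v_n$ falls on the wrong side of the midpoint of the two means with probability at least $\kappa$. Integrating over a ball in the interior of $\Theta$ gives the bound.

Let $H=\lceil T^{2/3}\rceil$ and $n_i=\lceil aT\rceil+iH$. Let $i^*\le T^{1/3}$ be the largest index with $n_{i^*+1}\le\alpha T/2$. Fix the constant $a>0$ so small that $e_{n_0}-e_{n_{i^*}}\ge1/T$.

For $0\le i<i^*$, let $E_i$ be the event that $K\ge n_{i+2}$ and no refusal occurs at a count in $[n_i,n_{i+2})$. Simulate the policy from its arrival at count $n_i$, setting all intentions to 1. This gives $\mathcal F_{n_i}$-measurable numbers $\bar p_n$, for $n_{i+1}\le n<n_{i+2}$, which equal the actual purchase prices on $E_i$. (Set $\bar p_n=0$ if the simulation makes no purchase at count $n$.) Define
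$$\Sigma=\sum_{i<i^*}\frac1H\sum_{n_{i+1}\le n<n_{i+2}}\min\{1,H|v_n-\bar p_n|\}\ \le\ T^{1/3}.$$
If $K_\alpha\ge\alpha T/2$, at most $2D+(K_\alpha-K)\le3D$ of the events $E_i$ fail. In that case $\Sigma\le W+3D$.

Fix $i$ and $n$ as in this sum. Let $v'$ be a conditionally independent copy of $v_n$ given $\mathcal F_{n_i}$, and put $X=H(v_n-v')$. Then $\mathbb EX^2\ge2H^2(e_{n_i}-e_{n_{i+1}})$, and $\mathbb EX^4\le C$ by Lemma 3(b). For $Q\ge1$ we have $X^2\le Q^2\min(1,|X|)+X^4/Q^2$. The triangle inequality through $\bar p_n$ gives
$$H^2(e_{n_i}-e_{n_{i+1}})\le Q^2\,\mathbb E\min\{1,H|v_n-\bar p_n|\}+C/Q^2.$$
Averaging over $n$ and summing over $i$ yields $T^{1/3}\le Q^2\mathbb E\Sigma+CT^{1/3}/Q^2$. Taking $Q$ to be a large constant gives $\mathbb E\Sigma\ge\kappa_1T^{1/3}$ for some $\kappa_1>0$.

Choose $\Delta_0>0$ with $F(\Delta<\Delta_0)\le\kappa_1/2$. Then some type with $\Delta\ge\Delta_0$ has $\mathbb E_\theta\Sigma\ge\kappa_1T^{1/3}/2$. Since $\mathbb P(K_\alpha<\alpha T/2)$ is exponentially small, (10) shows that this type has regret at least $\kappa T^{1/3}$. ∎

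### 6.2 The case $m_-<\bar c<m_+$

Choose an interior $\theta_0$ with $m(\theta_0)=\bar c$. Let $\delta=h/\sqrt T$ and $\theta_\pm=\theta_0\pm\delta\mathbf e$, where $h$ is a large constant chosen last. The constants $C,\kappa$ do not depend on $h$. We show that one of the two regrets $\mathrm{Reg}_\pm$ is at least $\kappa/\delta$.

**Suppose $\beta=0$.** All purchases are intended. Compare with never serving under $\theta_-$, and with always serving under $\theta_+$. Lemma 3(d) gives
$$\mathrm{Reg}_-\ge\tfrac\delta2\mathbb E_-K-C/\delta,\qquad \mathrm{Reg}_+\ge\tfrac\delta2\mathbb E_+(K_\alpha-K)-C/\delta.$$
If $\mathrm{Reg}_-\le1/\delta$, then $\mathbb P_-(K\le n)\ge1/2$ for some $n\le C/\delta^2$. This event is in $\mathcal F_n$, so (9) gives $\mathbb P_+(K\le n)\ge\kappa$. For large $h$ we have $n\le\alpha T/4$, and then $\mathrm{Reg}_+\ge(\kappa h^2-C)/\delta\ge1/\delta$.

**Suppose $\beta>0$.** The user now keeps learning even at price 1, so a different argument is needed. Under $\theta_+$ it pays to serve at a small loss, to speed up her learning. Under $\theta_-$ it does not.

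Put $\omega=(\alpha-\beta)/\beta$ and fix $0<\eta\le1/4$. By Lemma 3(d) and the concentration of $K_\beta$,
$$\mathcal E:=\max_\pm\ \mathbb E_\pm\sum_{K_\beta\le n<T}(|x_n\mp\delta|-\eta\delta)^+\le\frac C{\eta\delta}e^{-\kappa\eta^2h^2}+o(1).$$

Under $\theta_-$, the benchmark may post $V_t$ when $x_{N_t}\ge0$ and 1 otherwise. This has excess profit at least $\mathbb E_-\sum_{n<T}x_n^+-\mathcal E$. Hence
$$\mathrm{Reg}_-\ge\mathbb E_-\sum_{n\in\mathsf S}x_n^--\mathcal E.\tag{11}$$

Under $\theta_+$, put $z_n=x_n+(1-\eta)\omega\delta$ and $P=\mathbb E_+[\sum_{n<K_\alpha}x_n+\sum_{n<T}z_n^-]$. For any provider, including the benchmark,
$$\sum_{n\in\mathsf S}x_n=\sum_{n<K_\alpha}x_n-\sum_{n\in\mathsf M}x_n-\sum_{K\le n<K_\alpha}x_n.$$
By (8), the mean of the last sum lies between $(1-\eta)\omega\delta\,\mathbb E_+|\mathsf M|-\mathcal E$ and $(1+\eta)\omega\delta\,\mathbb E_+|\mathsf M|+\mathcal E$. So the policy's excess profit is at most $P-\mathbb E_+\sum_{n\in\mathsf M}z_n^++\mathcal E$.

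The benchmark may post 1 when $z_{N_t}<0$ and $V_t$ otherwise. Its expected number of mistaken purchases is at most $\sum_n\mathbb P_+(x_n<0)\le C/\delta^2$. Also $\mathbb E_+\sum_{K_\beta\le n<T}z_n^-\le\mathcal E$. So its excess profit is at least $P-C\eta/\delta-2\mathcal E$. Hence
$$\mathrm{Reg}_+\ge\mathbb E_+\sum_{n\in\mathsf M}z_n^+-C\eta/\delta-3\mathcal E.\tag{12}$$

For $\delta^{-2}\le n\le2\delta^{-2}$, let $E_n=\{-\omega\delta/2\le x_n\le-\omega\delta/4\}$. On $E_n$, both $x_n^-$ and $z_n^+$ are at least $\omega\delta/4$.

By (2) and the intermediate value theorem, some $\nu$ within $C\delta$ of $\theta_0$ has $\mu(n,\nu)=\bar c-3\omega\delta/8$. By (2) again, $E_n\supseteq\{|\hat\theta_n-\nu|\le\kappa\delta\}$. The multivariate central limit theorem, which holds uniformly over balls, gives $\mathbb P_{\theta_0}(E_n)\ge\kappa$.

For large $h$, we have $n<K_\beta\le K$ with probability $1-o(1)$. So one of the $\mathcal F_n$-events $E_n\cap\{n\in\mathsf S\}$ and $E_n\cap\{n\in\mathsf M\}$ has $\mathbb P_{\theta_0}$-probability at least $\kappa$. By (9),
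$$\mathbb P_-(E_n,\ n\in\mathsf S)+\mathbb P_+(E_n,\ n\in\mathsf M)\ge\kappa.$$
Summing over $n$ in (11) and (12) gives
$$\mathrm{Reg}_-+\mathrm{Reg}_+\ge(\kappa-C\eta)/\delta-4\mathcal E,$$
with $\kappa,C$ independent of $\eta$ and $h$. Choose $\eta$ small and then $h$ large. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Now $\theta$ is the success probability, $\sigma^2=\theta(1-\theta)$, and $\Delta=\theta-c$. Let $S_n$ be the number of successes in $n$ calls, and let $\mu_n(q)$ be the user's value when $S_n=q$.

The benchmark always serves, so $\mathrm{Reg}_T=\mathbb E[W+\sum_{K\le n<T}x_n]$, with $T-K=D$. By Lemma 3(d), for $0<\eta\le1$,
$$\big|\mathrm{Reg}_T-\mathbb E[W+\Delta D]\big|\le\eta\,\mathbb ED+C/\eta.\tag{13}$$
Call a count $n$ *typical* if $|S_n/n-\theta|\le n^{-2/5}$. By Hoeffding's inequality, all $n\ge T^{1/4}$ are typical with probability $1-o(1/T)$, uniformly in $\theta$.

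**Lemma 6.** The quantity $\chi=n(\mu_n(q+1)-\mu_n(q))$ lies in $(0,C]$. If $n\to\infty$ and $q/n\to\theta\in[\varepsilon,1-\varepsilon]$, then $\limsup\chi\le1$. If $\theta$ is interior, then $\chi\to1$.

*Proof.* Use the notation of Lemma 3 with scalar $u$. By the mean value theorem, $\chi=n\,\mathrm{Cov}(u,\log\frac u{1-u})$ at some frequency $\nu\in[q/n,(q+1)/n]$. This is positive, and it is bounded by (1).

By (1), $Z=\sqrt n(u-u^*)$ has bounded fourth moment. Since $u^*\to\theta$, Taylor expansion gives $\chi=\mathrm{Var}(Z)/\sigma^2+o(1)$. Since $f$ is continuous and positive, replacing it by a constant changes $\mathrm{Var}(Z)$ by $o(1)$.

The Brascamp–Lieb inequality [6] states that $\mathrm{Var}(u)\le\mathbb E[1/\Phi''(u)]$ for a density proportional to $e^{-\Phi}$ on an interval, when $\Phi''>0$. Here $n/\Phi''(u)$ is bounded and tends to $\sigma^2$ in probability. So $\mathrm{Var}(Z)\le\sigma^2+o(1)$.

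For interior $\theta$, we have $\Phi(u^*+z/\sqrt n)\to z^2/(2\sigma^2)$, and $\Phi(u^*+z/\sqrt n)\ge\varepsilon z^2/4$. Dominated convergence gives $\mathrm{Var}(Z)\to\sigma^2$. ∎

### 7.1 Upper bound

As in [1], *threshold $q$* at count $n$ means the price $\mu_n(q)$, or 0 if $q<0$. It is accepted exactly when $S_n\ge q$. Suppose a sequence of thresholds starts with an acceptance and rises by 0 or 1 per period. Then the first refusal, at threshold $q$, reveals that the number of successes is $q-1$.

A *sweep* raises the threshold by 1 per period until a refusal. The gap $S_n-q$ then falls by one at each failed call. So a sweep with initial gap $G$ has at most $(G+1)/\varepsilon$ purchases in expectation, each with gap at most $G$.

Fix $\eta>0$, and fix $(M,b)$ whose ratio in the definition of $\Gamma$ is below $\Gamma+\eta$. The policy posts 0 for $\lceil T^{1/4}\rceil$ periods and then sweeps from threshold 0. This costs $O(T^{1/4})$.

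It then runs cycles, each starting from a known state $(n,S_n)$. Let $\hat\theta$ be the projection of $S_n/n$ onto $[\varepsilon,1-\varepsilon]$, and put
$$\hat\sigma^2=\hat\theta(1-\hat\theta),\qquad\hat\Delta=\hat\theta-c+2\eta,\qquad H=(n\hat\Delta/\hat\sigma)^{2/3}.$$
At count $n+k$, for $0\le k<MH$, use the threshold
$$q_k=\big\lceil S_n+k\hat\theta+\hat\sigma\sqrt H\,b(k/H)\big\rceil.$$
After that, sweep. The cycle ends at its first refusal. We have $q_0\le S_n$, and for large $T$ the increments of $q_k$ are 0 or 1. So the next cycle also starts from a known state.

Condition on a typical start, and let $\ell$ be the number of purchases in the cycle before any sweep. Since $|\hat\theta-\theta|\sqrt H\to0$, Donsker's theorem shows that the process
$$k/H\mapsto\frac{S_{n+k}-S_n-k\hat\theta}{\hat\sigma\sqrt H}$$
converges to $B$ on $[0,M]$. This holds along any sequence of types and typical starts, so the errors below are uniform.

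The maximum modulus of this process is bounded in $L^2$. Brownian motion crosses a Lipschitz curve immediately after hitting it, so $\tau$ is almost surely continuous in the path. Therefore
$$\mathbb E\ell=(\mathbb E\tau+o(1))H,\qquad \mathbb E\sum_{k<\ell}(S_{n+k}-q_k)\le\Big(\mathbb E\int_0^\tau(B_t-b(t))\,dt+o(1)\Big)n\hat\Delta.$$
By Lemma 6, each unit of gap here costs at most $(1+o(1))/n$. The sweep's initial gap has second moment $O(H)$, so its expected underpricing is $O(H/n)=o(1)$.

Thus the cycle's expected contribution to $W+(\Delta+\eta)D$ is at most
$$(\Gamma+\eta+o(1))\,\hat\Delta\,\frac{\mathbb E\ell}H=(\Gamma+\eta+o(1))\big[\sigma^2(\Delta+2\eta)\big]^{1/3}\,\mathbb E[\ell n^{-2/3}].$$
Sum over the cycles with typical starts that begin by time $T$, completing the last one. The intervals $[n,n+\ell)$ are disjoint and $\ell=O(n^{2/3})$, so $\sum\ell n^{-2/3}\le(3+o(1))T^{1/3}$. The event that some start is atypical contributes $o(1)$. Apply (13) and let $\eta\downarrow0$. ∎

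### 7.2 Lower bound

We need a Brownian comparison that is uniform over all price sequences, however irregular.

**Lemma 7.** Fix $\theta$, $\eta>0$ and an integer $M\ge1$. There is a $Q$ such that the following holds for all large integers $H$, uniformly over real sequences $(b_k)$. With $X_k=(S_k-k\theta)/(\sigma\sqrt H)$ and $\ell=\min\{k\ge1:X_k<b_k\}\wedge MH$,
$$1+\eta+\frac1H\,\mathbb E\sum_{1\le k<\ell}\min(X_k-b_k,Q)\ \ge\ \Gamma\,\frac{\mathbb E\ell}H.$$

*Proof.* Clip each $b_k$ to $[-Q/2,Q/2]$. On the event $\max_{k\le MH}|X_k|<Q/2$, this leaves $\ell$ unchanged, and each new gap before $\ell$ is at most $\min(X_k-b_k,Q)$. The maximum is bounded in $L^2$, so the complementary event contributes $O(1/Q)$. For large $Q$, it therefore suffices to treat $|b_k|\le Q/2$, without the minimum and with $\eta/2$ in place of $\eta$.

Fix small $t_0,\zeta>0$. Let $k_0=\lceil t_0H\rceil$ and $Z=X_{k_0}$. On $[0,M']$, where $M'=M-k_0/H$, let $\tilde b(t)$ interpolate $b_{k_0+Ht}$ linearly. For $z\in\mathbb R$, define
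$$\tau_z=\inf\{t:z+B_t\le\tilde b(t)\}\wedge M',\qquad \mathsf T(z)=\mathbb E\tau_z,\qquad \mathsf A(z)=\mathbb E\int_0^{\tau_z}(z+B_t-\tilde b(t))\,dt.$$
By the definition of $\Gamma$, we have $1+\mathsf A(z)\ge\Gamma\,\mathsf T(z)$ for every $z$.

Use Donsker's theorem to couple the interpolated increments $X_{k_0+Ht}-Z$ with $B$, independently of the first $k_0$ steps. With probability $1-o(1)$ they stay within distance less than $\zeta$. This coupling does not depend on $(b_k)$.

When the coupling succeeds and $\ell>k_0$,
$$\tau_{Z-\zeta}\le(\ell-k_0)/H\le\tau_{Z+\zeta}+1/H.$$
On the same event, the integral defining $\mathsf A(Z-\zeta)$ is at most $H^{-1}\sum_{k_0\le k\le\ell}(X_k-b_k)^+$. By the $L^2$ bounds, the term $k=\ell$ and the failure of the coupling contribute $o(1)$ in expectation. Hence
$$1+\frac1H\mathbb E\sum_{1\le k<\ell}(X_k-b_k)\ge\Gamma\,\mathbb E[\mathbf 1_{\ell>k_0}\mathsf T(Z-\zeta)]-o(1),$$
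$$\frac{\mathbb E\ell}H\le t_0+\mathbb E[\mathbf 1_{\ell>k_0}\mathsf T(Z+\zeta)]+o(1).$$
The function $\mathsf T$ is nondecreasing with values in $[0,M]$. Integrating over its level sets and using the central limit theorem gives
$$\mathbb E[\mathsf T(Z+\zeta)-\mathsf T(Z-\zeta)]\le M\sup_a\mathbb P(|Z-a|\le\zeta)\le M\zeta/\sqrt{t_0}+o(1).$$
Choose $t_0$ small and then $\zeta$ small. ∎

Now fix an interior $\theta$, a small $\eta<\Delta/2$, and a large integer $M$. We may restrict to policies with regret $O(T^{1/3})$ at $\theta$. By (13), these have $\mathbb ED=O(T^{1/3})$.

Split the counts into consecutive cycles $[n,n+\ell)$, starting from $\lceil T^{1/4}\rceil$. For a cycle starting at $n$, put $H=\lceil(n\Delta/\sigma)^{2/3}\rceil$. Let $\ell$ be the least $k\ge1$ such that a refusal occurs at count $n+k$, capped at $MH$. The starting counts are stopping times for $(\mathcal F_n)$.

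*Keep* a cycle if $n$ is typical and purchase number $n+1$ occurs by time $(1-\eta)T$. This is decided by $\mathcal F_n$, and a kept cycle ends before time $T$.

Given $\mathcal F_n$, the prices at counts $n+1,n+2,\dots$ are deterministic until the next refusal. Each is accepted exactly when $S_{n+k}\ge q_k$, for a deterministic integer $q_k\ge0$. By Lemma 6, an accepted price is below the value by at least
$$(1-o(1))\min(S_{n+k}-q_k,\ Q\sigma\sqrt H)/n.$$

Charge the cycle for its underpricing, plus $\Delta$ if $\ell<MH$. No refusal is charged twice. Apply Lemma 7 together with $1\le\mathbb P(\ell<MH)+\mathbb E\ell/(MH)$. The conditional expected charge of a kept cycle is then at least
$$\Big(\frac\Gamma{1+\eta}-\frac1M-o(1)\Big)(\sigma^2\Delta)^{1/3}\,\mathbb E[\ell n^{-2/3}\mid\mathcal F_n].$$

With probability $1-o(1)$, all starts are typical and $D\le\eta T-1$. The kept cycles then cover all counts from $\lceil T^{1/4}\rceil$ to $(1-2\eta)T$, so
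$$\sum\ell n^{-2/3}\ge(3-o(1))\big((1-2\eta)T\big)^{1/3}.$$
By (13), $\mathrm{Reg}_T\ge(1-\eta/\Delta)\,\mathbb E[W+\Delta D]-C/\eta$. Let $T\to\infty$, then $M\to\infty$ and $\eta\downarrow0$. This gives
$$\liminf_{T\to\infty}T^{-1/3}\mathcal R_T^*\ge3\Gamma(\sigma^2\Delta)^{1/3}.$$
Taking the supremum over interior $\theta$ proves the limit formula. ∎

### 7.3 Bounds on $\Gamma$

Take $b(t)=-a+ut$ with $a,u>0$, and let $M\to\infty$. Optional stopping gives $\mathbb E\tau=a/u$ and expected area $a^2/(2u)+a/(2u^2)$. The ratio is $u/a+a/2+1/(2u)$, whose minimum is $3\cdot4^{-1/3}<1.89$.

Conversely, take any $(M,b)$. Put $P(t)=\mathbb P(\tau>t)$, $\bar\tau=\mathbb E\tau$ and $h=\bar\tau/5$. For $t>h$, consider the law of $B_t-b(t)$ restricted to $\{\tau>t\}$. It has mass $P(t)$ on $[0,\infty)$ and density at most $P(t-h)/\sqrt{2\pi h}$. Its first moment is therefore at least $\sqrt{\pi h/2}\,P(t)^2/P(t-h)$.

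Integrating over $t$ and applying Cauchy–Schwarz, the expected area is at least
$$\sqrt{\pi h/2}\,(\bar\tau-h)^2/\bar\tau\ge0.358\,\bar\tau^{3/2}.$$
So the ratio is at least $1/\bar\tau+0.358\sqrt{\bar\tau}\ge3(0.179)^{2/3}>0.95$. This completes the proof of Theorem 2. ∎

## References

1. Z. Du, P. Lu, K. Wang, Z. Wang, X. Yan, C. Yang. *Cold-Start Pricing of LLM Services under Two-Sided Learning.* arXiv:2611.03199, 2026.
2. R. Paes Leme, B. Sivan, Y. Teng, P. Worah. *Learning to Price Against a Moving Target.* ICML 2021. arXiv:2106.04689.
3. K. Amin, A. Rostamizadeh, U. Syed. *Learning Prices for Repeated Auctions with Strategic Buyers.* NeurIPS 2013. arXiv:1311.6838.
4. N. Haghtalab, T. Lykouris, S. Nietert, A. Wei. *Learning in Stackelberg Games with Non-myopic Agents.* EC 2022. arXiv:2208.09407.
5. *On Non-Stationary Dynamic Pricing: Adaptivity and Optimality.* arXiv:2607.24115, 2026.
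6. H. J. Brascamp, E. H. Lieb. *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation.* J. Functional Analysis 22 (1976), 366–389.
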